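\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\begin{document}

\title{Sharp lower bound for the curvature singularity of the
distributional BTZ black hole geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ricci tensor of the non-rotating BTZ black hole of mass $m\geq0$ is
known to contain a $\delta$ term of strength $\pi(1+m)$ in Kerr-Schild
coordinates. We prove that this value is the exact minimum over all
Lipschitz-equivalent differentiable structures in which the metric is
semi-regular and its volume element has a square integrable gradient. No
symmetry of the structure is assumed. The condition on the volume element
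is sharp: with any smaller exponent the source can be given any value, and
can be removed altogether. For the rotating geometries we give a triad in
which the field equations hold as distributions, with a point source of
mass $1+m$ and spin $J$.
\end{abstract}

\maketitle

\section{Introduction}

The black hole of Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{btz,bhtz}
is locally anti-de Sitter at every point with $r>0$. If it has a source,
that source is concentrated on the line $r=0$, where the regular metrics of
Geroch and Traschen \cite{gt} cannot concentrate curvature. Pantoja, Rago
and Rodr\'{\i}guez \cite{prr} showed that the non-rotating BTZ metric lies
in Garfinkle's wider class of semi-regular metrics \cite{garfinkle}. They
found
\begin{equation}\label{old}
R_{ab}=-\frac{2}{l^2}g_{ab}
+\pi(1+m)\,\delta^{(2)}\left(dX^1_a\,dX^1_b+dX^2_a\,dX^2_b\right),
\end{equation}
and a point source of mass $1+m$ in units with $8G=1$. Schwarzschild and
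Kerr-Schild coordinates gave the same answer, although they define
different differentiable structures at $r=0$. This was interpreted as a
restricted form of invariance.

Our aim is to find out how much of (\ref{old}) survives other choices. The
question matters because the metric on $r>0$ does not say which functions
are smooth at $r=0$. For a flat cone of total angle $2\pi\alpha$, the
coefficient of the $\delta$ term is $\pi(1-\alpha^2)$ in one chart
\cite{garfinkle} and $2\pi(1-\alpha)$ in another \cite{pr}. However, those
charts are not related by a bi-Lipschitz map, whereas the two charts of
\cite{prr} are. The invariance results for the cone in Colombeau's theory
\cite{vw,nigsch} concern smooth changes of chart. More recent work obtains
sources from identifications and holonomies \cite{egmz,bmz,cm}, or from
limits of regular bodies \cite{lk}. The closest to ours is that of
Brice\~no, Mart\'{\i}nez and Zanelli \cite{bmz}, who assign curvature and
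torsion sources to all BTZ geometries by taking the logarithm of a Wilson
loop. We know of no earlier result that controls the semi-regular curvature
over a whole class of differentiable structures.

We consider all structures related to the Kerr-Schild one by a bi-Lipschitz
map, with arbitrary dependence on time, radius and angle. Equation
(\ref{old}) turns out not to be invariant. There is even a chart in which
the black hole solves the vacuum equations as a distribution across $r=0$.
Our main result is that one natural condition turns (\ref{old}) into a
sharp inequality. If the gradient of the volume element is square
integrable, the $\delta$ term is positive definite and its strength is at
least $\pi(1+m)$. Every larger value occurs. We also extend the point
source of \cite{prr} to arbitrary angular momentum, without regularization.

The lower bound is proved in section \ref{sec2}. Section \ref{sec3} gives
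the curvature in an explicit family of charts, which shows that both the
bound and its hypothesis are sharp. Rotation is treated in section
\ref{sec4}, and section \ref{sec5} discusses the scope of the results.

\section{BTZ black hole in Lipschitz coordinates}\label{sec2}

In ingoing coordinates the BTZ metric is
\begin{equation}\label{metric}
g=-F\,dv^2+2\,dv\,dr-J\,dv\,d\ph+r^2d\ph^2,\qquad F=\frac{r^2}{l^2}-m .
\end{equation}
The Kerr-Schild chart consists of $t=v-r$ and $X=(r\cos\ph,r\sin\ph)$. We
call the line $r=0$ the axis. Until section \ref{sec4} we take $J=0$. Then
$g=\eta+(1-F)dv^2$, with $\eta$ the Minkowski metric of $(t,X)$. In this
chart $g$ and $g^{-1}$ are locally bounded and $\det g=-1$. Let $\nabla$ be
the derivative operator of $g$. The Christoffel symbols of (\ref{metric})
give, for $r>0$, the Hessians
\begin{equation}\label{hess}
\nabla\nabla r=\frac{r}{l^2}\,g-m\,r\,d\ph^2,\qquad
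\nabla\nabla v=r\,d\ph^2-\frac{r}{l^2}\,dv^2,\qquad
\nabla\nabla\ph=-\frac{2}{r}\,dr\,d\ph .
\end{equation}

Let $\Omega$ be the product of an open interval and an open disc centered
at the origin, with coordinates $(x^0,x^1,x^2)=(\tau,x)$, and put
$\rho=|x|$. Indices $a,b,\dots$ run over $0,1,2$, and $i,j$ over $1,2$. An
\emph{admissible chart} is a bi-Lipschitz homeomorphism
$\Phi:(\tau,x)\mapsto(t,X)$ of $\Omega$ onto an open set, smooth for
$\rho>0$, such that $r=0$ exactly where $\rho=0$. All our statements are
local, so we may shrink $\Omega$ and assume $\rho/L\leq r\leq L\rho$ for
some constant $L$. We may likewise assume that the components of $g$,
$g^{-1}$, $dv$, $dr$ and $r\,d\ph$ in the chart are bounded, as is
\begin{equation}
\lambda\equiv\log\sqrt{-\det g}=\log|\det\partial\Phi| .
\end{equation}
The Kerr-Schild chart is admissible, and so is the Schwarzschild chart near
the axis when $m\neq0$. Both have $\lambda=0$.

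Write $C^c_{ab}$ for the Christoffel symbols in the chart and
$\bC^d{}_c=C^d_{ac}dx^a$. Following \cite{garfinkle}, $g$ is
\emph{semi-regular} if $g$, $g^{-1}$, the weak derivative of $g$, $\bC$ and
$\bC\wedge\bC$ are locally integrable. Its curvature is then the
distribution $\bR=d\bC+\bC\wedge\bC$. Almost every straight line of a given
direction misses the axis, so an integrable classical derivative is also a
weak derivative. In an admissible chart, therefore, only the conditions on
$\bC$ and $\bC\wedge\bC$ need checking.

We first find the form that the singular part must take. Let $\alpha$ be a
one-form, smooth off the axis, such that $\alpha$ and its classical
exterior derivative $\{d\alpha\}$ are locally integrable. We claim that
\begin{equation}\label{flux}
d\alpha=\{d\alpha\}+P(\tau)\,\delta^{(2)}(x)\,dx^1\wedge dx^2,\qquad
P(\tau)=\lim_{\eps\to0}\oint_{\rho=\eps}\alpha ,
\end{equation}
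where the limit, taken at fixed $\tau$, exists for almost every $\tau$ and
is locally integrable.

Indeed, $(d\alpha)_{01}$ involves only derivatives along the planes
$x^2=\mathrm{const}$, and all but one of these miss the axis. By Fubini's
theorem this component has no singular part, and neither has
$(d\alpha)_{02}$. On almost every slice $\tau=\mathrm{const}$ both $\alpha$
and $\{d\alpha\}$ are locally integrable. There Stokes' theorem shows that
the limit $P(\tau)$ exists and that, for a test function $\chi$,
\begin{equation}
-\int_{\rho>\eps}d\chi\wedge\alpha
=\int_{\rho>\eps}\chi\,\{d\alpha\}+\oint_{\rho=\eps}\chi\,\alpha .
\end{equation}
The last term differs from $\chi(\tau,0)\oint\alpha$ by
$O(\eps\oint|\alpha|\,ds)$. This tends to zero along some sequence
$\eps\to0$, because $\alpha$ is integrable on the slice. The limiting
identity shows that $P$ is locally integrable, and integrating it over
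$\tau$ gives (\ref{flux}).

For a semi-regular $g$ we may apply (\ref{flux}) to $\bC$, since the
classical curvature is bounded. The singular part of $\bR^d{}_c$ is then
$P^d{}_c\,\delta^{(2)}dx^1\wedge dx^2$. That of the Ricci tensor is
$S_{cb}\,\delta^{(2)}$, with
\begin{equation}\label{PS}
S_{c0}=0,\qquad S_{c1}=-P^2{}_c,\qquad S_{c2}=P^1{}_c .
\end{equation}
Since $C^a_{ab}=\partial_b\lambda$, we also have
\begin{equation}\label{ricci}
R_{bc}=\partial_aC^a_{bc}-\partial_b\partial_c\lambda+Q_{bc},
\end{equation}
where $Q_{bc}$ is a contraction of $\bC\wedge\bC$ and is symmetric and
locally integrable. Hence $S$ is symmetric, and
\begin{equation}\label{form}
R_{ab}=-\frac{2}{l^2}g_{ab}+S_{ij}(\tau)\,\delta^{(2)}(x)\,dx^i_a\,dx^j_b .
\end{equation}
A smooth change of chart that preserves the axis replaces $S$ by
$A^TSA/|\det A|$, where $A$ is its transverse Jacobian matrix on the axis.
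Thus $\det S$ depends only on the differentiable structure. We call
$\sqrt{\det S}$ the strength of the singularity.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $J=0$ and $m\geq0$. Consider any
admissible chart in which $g$ is semi-regular and $\partial_a\lambda$ is
locally square integrable. Then, for almost every $\tau$, the matrix
$S(\tau)$ is positive definite and}
\begin{equation}\label{bound}
\sqrt{\det S(\tau)}\ \geq\ \pi(1+m).
\end{equation}

The hypothesis on $\lambda$ asks of the volume element alone what Geroch
and Traschen ask of the whole metric. The proof expresses $S$ as the limit
of a non-negative energy of the map $\Phi$, magnifies $\Phi$ about a point
of the axis, and bounds the energy of the magnified map by rearrangement.

\smallskip
\emph{An energy formula for $S$.} Let $V$ be a constant vector in the chart
and $\psi(\tau)$ a test function. Put $\zeta(z)=(1-z)^3$ for $0\leq z\leq1$
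and $\zeta(z)=0$ for $z\geq1$, and write $\zeta_\eps=\zeta(r/\eps)$. By
(\ref{ricci}) and (\ref{form}),
\begin{equation}\label{weak}
\int S(V,V)\,\chi(\tau,0)\,d\tau=\int\Big[-C^a_{bc}V^bV^c\,\partial_a\chi
+(V\lambda)(V\chi)+\Big(Q+\frac{2}{l^2}g\Big)(V,V)\,\chi\Big]d^3x .
\end{equation}
Mollification and dominated convergence extend (\ref{weak}) to Lipschitz
$\chi$ of compact support. Take $\chi=\psi\zeta_\eps$ and let $\eps\to0$.
The last term tends to zero by dominated convergence, and so does the part
of the first term in which $\psi$ is differentiated. The second term tends
to zero by the Cauchy-Schwarz inequality, because $\partial\chi$ is bounded
in $L^2$ while the $L^2$ norm of $\partial\lambda$ on the support of $\chi$
tends to zero.

In the remaining term we use
\begin{equation}
-C^a_{bc}V^bV^c\,\partial_a\zeta_\eps
=(\nabla\nabla\zeta_\eps)(V,V)-V(V\zeta_\eps).
\end{equation}
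Integrating by parts along the lines parallel to $V$ gives
$\int\psi\,V(V\zeta_\eps)\,d^3x=-\int(V\psi)(V\zeta_\eps)\,d^3x=O(\eps)$.
The Hessian of $\zeta_\eps$ follows from (\ref{hess}), and its part
proportional to $g$ contributes $O(\eps^2)$. With $z=r/\eps$, we are left
with
\begin{equation}\label{key}
\int\psi\,S(V,V)\,d\tau=\lim_{\eps\to0}\frac{1}{\eps^2}\int\psi
\Big[\zeta''(z)\,(Vr)^2+m\,\frac{|\zeta'(z)|}{z}\,(r\,V\ph)^2\Big]d^3x .
\end{equation}
Both terms in the bracket are non-negative, since $m\geq0$.

\smallskip
\emph{Magnification.} Define
\begin{equation}
\Phi_{\tau,\eps}(\sigma,y)
=\frac{\Phi(\tau+\eps\sigma,\eps y)-\Phi(\tau,0)}{\eps}.
\end{equation}
These maps have the same bi-Lipschitz constant as $\Phi$. For such a map
$\Psi$ we still write $X$, $r$, $\ph$ for its transverse components and
$\lambda$ for the logarithm of its Jacobian. With $D$ the gradient in $y$,
put
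\begin{equation}\label{energy}
E[\Psi]=\int_0^1d\sigma\int d^2y\,
\Big[\zeta''(r)\,|Dr|^2+m\,|\zeta'(r)|\,r\,|D\ph|^2\Big].
\end{equation}
Now sum (\ref{key}) over $V=\partial_1,\partial_2$. The inner integral in
(\ref{energy}) is uniformly bounded and
$\psi(\tau+\eps\sigma)=\psi(\tau)+O(\eps)$, so
\begin{equation}\label{trace}
\int\psi\,\tr S\,d\tau
=\lim_{\eps\to0}\int\psi(\tau)\,E[\Phi_{\tau,\eps}]\,d\tau .
\end{equation}

Although $\Phi$ may depend on time, its magnifications do not in the limit.
To see this, evaluate
\begin{equation}
N_M(\tau,\eps)=\int_{|\sigma|<M,\ |y|<M}
\Big[(\partial_\sigma r)^2+m\,|\partial_\sigma X|^2+|\partial\lambda|^2\Big]
d\sigma\,d^2y
\end{equation}
on $\Phi_{\tau,\eps}$. Let $I'$ be a compact interval of values of $\tau$
and $I''$ a slightly larger one. For small $\eps$,
\begin{equation}
\int_{I'}N_M\,d\tau\leq2M\int_{I''\times\{\rho<M\eps\}}
\Big[\frac{(\partial_\tau r)^2+m\,|\partial_\tau X|^2}{\eps^2}
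+|\partial\lambda|^2\Big]d^3x ,
\end{equation}
where the right-hand side refers to $\Phi$. The term in $\lambda$ tends to
zero by hypothesis. For the other term, use (\ref{key}) with
$V=\partial_\tau$, with $2LM\eps$ in place of $\eps$, and with $\psi\geq0$
equal to $1$ on $I''$. Its left-hand side vanishes because $S_{00}=0$. On
$\rho<M\eps$ we have $z\leq1/2$, where $\zeta''\geq3$ and
$|\zeta'|/z\geq3/2$. Hence $\int_{I'}N_M\,d\tau\to0$. By a diagonal
argument, every sequence $\eps\to0$ has a subsequence $\eps_k$ such that,
for almost every $\tau$, $N_M(\tau,\eps_k)\to0$ for all $M$.

Fix such a $\tau$. By the Arzel\`a-Ascoli theorem, any subsequence of
$\Phi_k=\Phi_{\tau,\eps_k}$ has a further subsequence converging locally
uniformly to a bi-Lipschitz homeomorphism $\Psi$ of $\mathbb{R}^3$, with
$|y|/L\leq r\leq L|y|$. The limit satisfies $\partial_\sigma r=0$, and also
$\partial_\sigma X=0$ if $m>0$. By the Poincar\'e inequality we may assume
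that the Jacobians $e^{\lambda_k}$ converge in $L^2_{\rm loc}$ to a
constant $c>0$. Passing to the limit in
$\int(f\circ\Phi_k)\,e^{\lambda_k}=\int f$, for $f$ continuous of compact
support, shows that $\Psi$ multiplies all volumes by $c$.

Away from $y=0$, the fields $\sqrt{\zeta''}\,Dr$ and
$\sqrt{|\zeta'|r}\,D\ph$ of $\Phi_k$ are products of uniformly convergent
coefficients with the weakly convergent matrices $DX$. They therefore
converge weakly in $L^2$, and along the subsequence
\begin{equation}\label{lsc}
\liminf E[\Phi_k]\geq E[\Psi].
\end{equation}

Next we pass from volumes to areas. Let $B$ be a bounded Borel set of the
$X$-plane for which $\Psi^{-1}(\mathbb{R}\times B)$ is a product
$\mathbb{R}\times B'$. Let $T(\sigma)$ be the time component of
$\Psi(\sigma,0)$, which is a monotone bi-Lipschitz function. On
$\mathbb{R}\times B'$ the time component of $\Psi$ differs from $T(\sigma)$
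by a bounded amount. Computing the volume of $\Psi([0,\sigma]\times B')$ in
two ways, we get
\begin{equation}
c\,\sigma\,|B'|=|T(\sigma)|\,|B|+O(1),\qquad\sigma\to\infty .
\end{equation}
So $|B'|=\kappa|B|$, with $\kappa>0$ independent of $B$. The energy
(\ref{energy}) is unchanged by a dilation of $y$, and we use this freedom
to set $\kappa=1$.

For every $m\geq0$ we may take $B$ to be a centered disc. Hence the set
$\{y:r(y)<z\}$ has area $\pi z^2$. For $m>0$, $\Psi$ maps lines parallel to
the axis onto such lines, and every $B$ is allowed. In that case
$y\mapsto X(y)$ is an area-preserving bi-Lipschitz homeomorphism of the
plane which fixes the origin.

\smallskip
\emph{Rearrangement.} The P\'olya-Szeg\H{o} inequality \cite{ll} states
that the symmetric decreasing rearrangement of a non-negative
$f\in H^1(\mathbb{R}^2)$ has Dirichlet integral no larger than that of $f$.
Apply it to $f(y)=\int_{r(y)}^\infty\sqrt{\zeta''(z)}\,dz$. Since $\{r<z\}$
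has area $\pi z^2$, the rearrangement is obtained by replacing $r(y)$ with
$|y|$. Thus
\begin{equation}\label{first}
\int\zeta''(r)\,|Dr|^2\,d^2y\geq\int\zeta''(|y|)\,d^2y=2\pi .
\end{equation}

For $m>0$ we must also bound the second term of (\ref{energy}). Consider
the inverse map $y(r,\ph)$. The covectors $Dr$ and $rD\ph$ are dual to the
basis $(\partial_ry,\,r^{-1}\partial_\ph y)$, whose determinant is $\pm1$.
Hence $r|D\ph|=|\partial_ry|$. Using $|\zeta'(r)|=\int_r^1\zeta''(z)\,dz$,
and then the Cauchy-Schwarz inequality along rays, we find
\begin{align}
\int|\zeta'(r)|\,r\,|D\ph|^2\,d^2y
&=\int_0^1dz\,\zeta''(z)\oint d\ph\int_0^z|\partial_ry|^2\,dr\nonumber\\
&\geq\int_0^1dz\,\frac{\zeta''(z)}{z}\oint|y(z,\ph)|^2\,d\ph
=\int\frac{\zeta''(r)}{r^2}\,|y|^2\,d^2X .\label{cs}
\end{align}
Among sets of a given area, the centered disc has the least moment of
inertia about the origin. Therefore
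$\int_{r<z}|y|^2d^2X\geq\int_{r<z}r^2\,d^2X$ for every $z$. The weight
$\zeta''(r)/r^2$ decreases to zero, so it is a positive superposition of
characteristic functions of centered discs. It follows that
\begin{equation}\label{second}
\int\frac{\zeta''(r)}{r^2}\,|y|^2\,d^2X\geq\int\zeta''(r)\,d^2X=2\pi .
\end{equation}

Equations (\ref{first})--(\ref{second}) give $E[\Psi]\geq2\pi(1+m)$. By
(\ref{lsc}), $\liminf_kE[\Phi_{\tau,\eps_k}]\geq2\pi(1+m)$ for almost every
$\tau$. Fatou's lemma in (\ref{trace}) then yields $\tr S\geq2\pi(1+m)$
almost everywhere.

Finally, the hypotheses are preserved by linear changes of $x$. Hence
$\tr(A^TSA)\geq2\pi(1+m)$ outside one null set for a countable dense set of
$A\in SL(2,\mathbb{R})$, and by continuity for all such $A$. If $s_1,s_2$
are the eigenvalues of $S$, this gives $ps_1+s_2/p\geq2\pi(1+m)$ for every
$p>0$. Both eigenvalues must be positive, and minimizing over $p$ gives
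(\ref{bound}). This proves Theorem 1.

\section{BTZ black hole in conical coordinates}\label{sec3}

For plane vectors write $[U,V]=U^1V^2-U^2V^1$ and $U^\perp=(-U^2,U^1)$. Let
$H(\ph)$ be a smooth closed curve that winds once around the origin, with
$W\equiv[H,H']>0$. Then
\begin{equation}\label{conical}
\tau=t,\qquad x=r\,H(\ph)
\end{equation}
defines an admissible chart, which we call conical. It has
$\lambda=-\log W$. Thus $\partial\lambda=O(1/\rho)$, which is locally in
$L^p$ for every $p<2$.

For the mixed Einstein tensor we use the definition of
\cite{garfinkle,prr}. The product of $\bR$ with a component $f$ of $g^{-1}$
is taken to be
\begin{equation}\label{product}
f\,\bR\equiv d(f\bC)-df\wedge\bC+f\,\bC\wedge\bC ,
\end{equation}
and $R^a{}_b$ and $G^a{}_b$ follow by contraction.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $J=0$. In every conical chart $g$ is
semi-regular and $G^a{}_b$ is a distribution. Moreover:}

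\emph{(a) For $m\geq0$, every constant positive definite matrix $S$
satisfying (\ref{bound}) occurs in a conical chart with $\lambda=0$.}

\emph{(b) For all real $m$, $s$ and $\mu$ there is a conical chart in which}
\begin{equation}\label{any}
S_{ij}=s\,\delta_{ij},\qquad
G^a{}_b-\frac{1}{l^2}\delta^a_b
=-\mu\,\delta^{(2)}\,\partial_\tau^a\,d\tau_b .
\end{equation}
\emph{For $s=\mu=0$ the chart can be chosen so that the full Riemann tensor
has no singular part either.}
\medskip

We begin with the connection. From $C^c_{ab}=-\nabla_a\nabla_bx^c$ and
(\ref{hess}),
\begin{equation}\label{conn}
\bC^d{}_c=K^d\,(r\,\partial_c\ph)\,d\ph+O(r),\qquad
K^0=-(1+m),\qquad K^i=(mH-H'')^i ,
\end{equation}
with $\partial_0\ph=0$ and $r\,\partial_j\ph=H^\perp_j/W$. The only
unbounded factor in (\ref{conn}) is $d\ph=O(1/r)$, and it cannot occur
twice in a wedge product. Hence $g$ is semi-regular. Writing
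$K=(K^1,K^2)$, we obtain from (\ref{flux}) and (\ref{PS})
\begin{equation}\label{SH}
P^d{}_0=0,\qquad P^d{}_j=\oint\frac{K^dH^\perp_j}{W}\,d\ph,\qquad
S_{ij}=\oint\frac{H^\perp_iK^\perp_j}{W}\,d\ph .
\end{equation}

The inverse metric has components $g^{00}=F-2$, $g^{0i}=(1-F)H^i$ and
$g^{ij}=FH^iH^j+H'^iH'^j$. These are smooth functions of $(r,\ph)$ up to
$r=0$. So $df\wedge\bC=O(1/r)$ in (\ref{product}), and every term there is
a distribution. By (\ref{flux}), $R^a{}_0$ has no singular part, while the
coefficient of $\delta^{(2)}$ in $R^a{}_j$ is
$\oint g^{ai}K^\perp_iH^\perp_jW^{-1}d\ph$, evaluated at $r=0$. Its trace
is
\begin{equation}\label{mu}
2\mu\equiv\oint[K,H']\,d\ph .
\end{equation}

Now write $H=e^{w+i\theta}$ in complex notation, with $q=\theta'>0$.
Suppose that $w$ is even, that $\theta-\ph$ is odd, and that both have
period $2\pi/n$ for some $n\geq3$. The rotation by $2\pi/n$ and the
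reflection $\ph\to-\ph$ are then isometries acting linearly in the chart.
They leave no non-zero plane vector invariant, and no matrix other than a
multiple of the identity. Hence $P^0{}_j=0$, and (\ref{any}) holds with
$2s=\tr S$ and with $\mu$ given by (\ref{mu}). In particular $s=0$ implies
$P=0$. We have $W=e^{2w}q$ and $K=(m+q^2-w'^2-w''-ie^{-2w}W')H$, so that
\begin{equation}\label{smu}
2s=\oint\frac{m+q^2-w'^2-w''}{q}\,d\ph,\qquad
2\mu=\oint e^{2w}q\,\big(m+q^2-w'^2-2w''\big)\,d\ph ,
\end{equation}
after one integration by parts in the second formula. For $w=0$ and $q=1$
this gives $s=\mu=\pi(1+m)$, the result of \cite{prr}.

To prove (a), take $w=b\cos n\ph+c$ and $q=e^{-2w}$, with $c$ fixed by
$\oint q\,d\ph=2\pi$. Then $c\geq0$ and $W=1$, and (\ref{smu}) becomes
\begin{equation}\label{unimod}
2s=2\pi+\oint e^{2w}\big(m+w'^2\big)\,d\ph,\qquad
2\mu=\oint\big(m+e^{-4w}-w'^2\big)\,d\ph .
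\end{equation}
The value $s$ is continuous in $b$, equals $\pi(1+m)$ at $b=0$, and is at
least $\pi b^2n^2/2$. It therefore takes every value in
$[\pi(1+m),\infty)$. Replacing $H$ by $AH$ with $\det A=1$ keeps $W=1$ and
produces every positive definite matrix of determinant $s^2$.

To prove (b), take
\begin{equation}
\theta=\ph+\frac{\sin n\ph}{2n},\qquad
w=-\frac{1}{n^2}\Big(a\cos n\ph+\frac{b}{4}\cos2n\ph\Big).
\end{equation}
With $\xi=n\ph$ we have $q=1+\frac12\cos\xi$ and
$w''=a\cos\xi+b\cos2\xi$, while $w$ and $w'$ tend to zero as $n\to\infty$.
Uniformly for $(a,b)$ in bounded sets,
\begin{equation}
2s\to\int_0^{2\pi}\frac{m+q^2-a\cos\xi-b\cos2\xi}{q}\,d\xi,\qquad
2\mu\to\int_0^{2\pi}q\,(m+q^2)\,d\xi-\pi a .
\end{equation}
The limit is an invertible affine function of $(a,b)$, because
$\int_0^{2\pi}q^{-1}\cos2\xi\,d\xi=4\pi(2-\sqrt3)^2/\sqrt3\neq0$. By
Brouwer's fixed point theorem, any prescribed pair $(s,\mu)$ is attained
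exactly once $n$ is large enough. This proves Theorem 2.

If only the Riemann tensor is of interest, there is a simpler example. For
$q=1$, (\ref{smu}) gives $2s=2\pi(1+m)-\oint w'^2d\ph$. So the singular
part in (\ref{old}) is removed by keeping $t$ and $\ph$ and using the
radial coordinate
\begin{equation}
\rho=r\exp\Big(\tfrac13\sqrt{2(1+m)}\,\cos3\ph\Big).
\end{equation}

Conical charts also show that Theorem 1 needs some restriction on $m$. Take
any conical chart with $W=1$ and write $\ph=f(\theta)$. The trace of
(\ref{SH}) is
\begin{equation}\label{vir}
\tr S=\oint\Big[1+\frac14\Big(\frac{f''}{f'}\Big)^2+mf'^2\Big]d\theta .
\end{equation}
Up to constants, this is the energy on a coadjoint orbit of the Virasoro
group, whose lower bounds are known \cite{bfp,bo}. They follow from the
inequality $\oint(f''/f')^2d\theta\geq\oint(f'^2-1)\,d\theta$ for
orientation-preserving diffeomorphisms of the circle, which is an equality
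for M\"obius maps. Since $\oint f'^2d\theta\geq2\pi$, it gives
$\tr S\geq2\pi(1+m)$, and hence (\ref{bound}), in these charts for all
$m\geq-1/4$. For $m<-1/4$, M\"obius maps with $\oint f'^2d\theta\to\infty$
make $\tr S$ arbitrarily negative.

\section{Rotating BTZ black hole in a Kerr-Schild triad}\label{sec4}

Now let $J\neq0$. Then $g^{-1}(dr,dr)=F+J^2/4r^2$ is not locally
integrable, so $g$ is not semi-regular in any admissible chart.

For black holes, $0<|J|\leq ml$, there is also an obstruction that does not
assume Lipschitz equivalence. It uses holonomy, in the spirit of
\cite{bmz,sbierski}. \emph{Suppose that $\Omega$ minus its axis is mapped
into the black hole by a local diffeomorphism, so that the circles
$\rho=\eps$ wind once around it. Then the pulled-back metric cannot be
locally integrable with $C^c_{ab}=O(1/\rho)$.}

To prove this, regard anti-de Sitter space as a quadric in
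$\mathbb{R}^{2,2}$. Parallel transport of an ambient vector with tangential
part $Z$ and normal part $h$ is governed by
\begin{equation}
\dot Z=-\bC(\dot x)\,Z-h\,\dot x/l,\qquad \dot h=-g(\dot x,Z)/l .
\end{equation}
This connection is flat. Its holonomy is the BTZ identification, with
eigenvalues $e^{\pm2\pi r_+/l}$ and $e^{\pm2\pi r_-/l}$, where $r_\pm$ are
the horizon radii \cite{bhtz}. None of them equals $1$, since
$r_+r_-=|J|l/2$.

Suppose both conditions held. On a circle $\rho=\eps$ at fixed $\tau$, the
three coefficients in the system would have integrated norms $O(1)$,
$O(\eps)$ and $O(\Gamma)$, with $\Gamma=\oint|g|\,ds$. A constant rescaling
of $h$ makes the last two $O(\sqrt{\eps\Gamma})$. On a slice where $g$ is
integrable, $\eps\Gamma\to0$ along a sequence. By Gronwall's inequality,
conjugates of the holonomy would then come arbitrarily close to bounded
matrices with eigenvalue $1$. The holonomy itself would have eigenvalue
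$1$, a contradiction.

We therefore pass to a triad $e$ and a spin connection $\omega$, where spin
can appear as a source of torsion \cite{ccv}. Both are one-forms with
values in $\mathbb{R}^{1,2}$. The signature is $(-++)$, the vector product
is defined by $(\mathbf a\times\mathbf b)\cdot\mathbf c
=\det(\mathbf a,\mathbf b,\mathbf c)$, and wedge products are understood.
Let
\begin{equation}
\bu=(1,0,0),\qquad\bk=(-1,\cos\ph,\sin\ph),\qquad
\bk'=\frac{d\bk}{d\ph},\qquad\bn=\bu+\tfrac12\bk ,
\end{equation}
and define
\begin{align}
e&=\bn\,dv+\bk\,\beta+\bk'\,r\,d\ph,
&\beta&=dr-\tfrac12\big(F\,dv+J\,d\ph\big),\label{triad}\\
\omega&=(\bn-\bu)\,d\ph+\bk\,\gamma+\bk'\,\frac{r}{l^2}\,dv,
&\gamma&=-\tfrac12\Big(F\,d\ph+\frac{J}{l^2}\,dv\Big).\label{spin}
\end{align}
Then $e\cdot e=2\,dv\,\beta+r^2d\ph^2=g$. This is the null triad of the
Bondi form of the metric \cite{bgg}, referred to Cartesian axes. It differs
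from the flat triad $(dt,dX^1,dX^2)$ only by a multiple of the null vector
$\bk$.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $m$ and $J$ be real. In every
admissible chart, oriented so that the circles $\rho=\eps$ wind positively,
$e$, $\omega$ and their wedge products are locally integrable, and}
\begin{align}
d\omega+\tfrac12\,\omega\times\omega+\frac{1}{2l^2}\,e\times e
&=-\pi(1+m)\,\bu\,\delta^{(2)}\,dx^1\wedge dx^2,\label{ec1}\\
de+\omega\times e&=\pi J\,\bu\,\delta^{(2)}\,dx^1\wedge dx^2.\label{ec2}
\end{align}
\emph{If $J\neq0$, the torsion remains a non-zero distribution after any
local Lorentz transformation $\Lambda$ that is bounded, is smooth off the
axis, and leaves $\omega\times e$ locally integrable.}
\medskip

Integrability holds because $d\ph$ is the only unbounded factor in
(\ref{triad}) and (\ref{spin}). Next we check the equations for $r>0$. The
basis vectors obey $\bn\times\bk=\bk'$, $\bn\times\bk'=-\bn$ and
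$\bk\times\bk'=\bk$, and $d/d\ph$ acts on each of them as $\bu\times$. The
derivatives of the basis therefore cancel against the term $-\bu\,d\ph$ of
$\omega$. The $\bn$ components of both left-hand sides vanish identically.
The $\bk$ and $\bk'$ components vanish by the identities
\begin{equation}
\begin{aligned}
\beta\wedge d\ph+\gamma\wedge dv&=dr\wedge d\ph,
&\qquad d\gamma&=-\frac{r}{l^2}\,dr\wedge d\ph,\\
\beta\wedge dv+l^2\gamma\wedge d\ph&=dr\wedge dv,
&d\beta&=-\frac{r}{l^2}\,dr\wedge dv .
\end{aligned}
\end{equation}

We can now apply (\ref{flux}). Up to bounded forms,
$\omega=\frac12(1+m)\,\bk\,d\ph$ and $e=-\frac12J\,\bk\,d\ph$. The form
$\bk\,d\ph$ is closed off the axis, and its integral around any loop
winding once is $-2\pi\bu$. This gives (\ref{ec1}) and (\ref{ec2}) in every
admissible chart.

For the last assertion, work first in the Kerr-Schild chart. After a
constant reflection we may assume that $\Lambda$ preserves time
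orientation. By (\ref{flux}), the new torsion source is
$\frac12J\lim\oint(-\Lambda\bk)\,d\ph$. The vectors $-\Lambda\bk$ are
future null. Their time components are bounded below by a positive
constant, because $\Lambda^{-1}$ is bounded. So the source does not vanish.

In another admissible chart, a vanishing source would mean that the
distributional exterior derivative of $\Lambda e$ equals the classical one.
This property passes through bi-Lipschitz maps: mollify the form, pull it
back, and take the limit in $L^1$. It would then hold in the Kerr-Schild
chart, which we have just excluded. This proves Theorem 3.

\section{Discussions}\label{sec5}

Theorems 1 and 2 settle the status of the coefficient $\pi(1+m)$ of
\cite{prr} within the Lipschitz class of the Kerr-Schild chart. When
$\partial\lambda$ is locally square integrable, the possible strengths fill
exactly the interval $[\pi(1+m),\infty)$. The singularity then cannot be
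removed, even for $m=0$, and the charts of \cite{prr} realize its minimum.
If $\partial\lambda$ is only required to lie in $L^p$ for all $p<2$, the
source is arbitrary. The bound concerns the Ricci tensor with lower
indices. The mixed Einstein tensor obeys no such bound, since in
(\ref{unimod}) $\mu\to-\infty$ as $n\to\infty$ at fixed $b\neq0$, although
$\lambda=0$.

Equations (\ref{ec1}) and (\ref{ec2}) are the Einstein-Cartan equations,
with $8G=1$, for a point source of mass $1+m$ and spin $J$. At $J=0$ the
mass agrees with \cite{prr}. The sources found in \cite{bmz}, in other
frames, are proportional to $\sqrt{|m|}$ and $J/\sqrt{|m|}$ for $m\neq0$,
and they involve a choice of branch for the logarithm of the holonomy.
Those found here come from differentiating locally integrable forms. They
are affine in $(m,J)$ on the whole parameter plane, and they vanish only
for anti-de Sitter space. Their values do refer to the frame (\ref{triad});
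what we have shown to survive bounded changes of frame is the presence of
the torsion. As in \cite{bmz}, we have treated $r=0$ as a line, rather than
continuing the rotating metric into the region with closed timelike curves.

Two questions are left open. We have not shown that (\ref{bound}) holds
without the bi-Lipschitz assumption. For the naked singularities with
$-1/4\leq m<0$, we have established it only in volume-preserving conical
charts.

\end{document}
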